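\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bW}{{\bf W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\varepsilon}
\newcommand{\rD}{{\rm D}}
\newcommand{\re}{{\rm e}}
\newcommand{\Int}{{\rm int}}
\newcommand{\myStep}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A necessary and sufficient cone condition for chaos that survives parameter modulation in piecewise-linear maps.}
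\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Simpson produces an attractor with a positive Lyapunov exponent for a continuous piecewise-linear map on $\R^N$ from a trapping region, a finite set of words, and an invariant expanding cone. Simpson asked whether the converse holds. We show that it fails for almost every map in an open set, and that for $N \ge 3$ these maps can be taken to be homeomorphisms. We then give a criterion that does have a converse. It uses finitely many cones of $k$-dimensional subspaces on which volume is expanded. In its strict form the criterion holds if and only if the positive Lyapunov exponent survives all small time-dependent changes to the parameters, and it yields the optimal bound on the exponent under such changes. This is true in every dimension, with no assumption of invertibility or genericity. For almost every map the criterion, and in particular Simpson's, also implies positive topological entropy and sensitive dependence on initial conditions.
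\end{abstract}

\section{Introduction}
\label{sec:intro}

Piecewise-linear maps can be chaotic throughout open regions of parameter space \cite{BaYo98}. The usual way to prove this is to find a cone of tangent vectors that the derivative preserves and stretches. This was done for the Lozi map in \cite{Mi80} and for the two-dimensional border-collision normal form in \cite{GlSi19}.

Simpson \cite{Si20} widened the scope of the method by testing the cone against products of matrices indexed by a finite set of words $\bW$. His main result \cite[Theorem 3.2]{Si20} applies to two-piece homeomorphisms of $\R^N$. It gives a positive Lyapunov exponent at every point of an attractor, provided $\bW$ describes the orbits in a trapping region $\Omega_{\rm trap}$ and the products share an invariant expanding cone $C$. Cones have since been constructed for induced maps \cite{GlSi21}, for maps with higher-order terms \cite{SiGl21}, for orientation-reversing and non-invertible maps \cite{GhMc23}, and in $N$ dimensions \cite{GhSi24}. In part of the planar parameter space they have been used to prove Devaney chaos \cite{GhSi21}. All these results are sufficient conditions. The paper \cite{Si20} ends by asking whether an attractor with a positive Lyapunov exponent forces the existence of $\Omega_{\rm trap}$, $\bW$, and $C$.

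Here we answer this question in the negative (Theorem \ref{th:counter}) and replace the criterion by one that is exact. The obstruction is an attractor that contains both a saddle and an unstable focus. The focus forces the cone to contain a plane, whereas the saddle contracts some direction in every plane. Areas may nevertheless grow, so we work with cones of $k$-dimensional subspaces, and we let the cone depend on position. We call the resulting object a {\em cone system}. Theorem \ref{th:bound} extends \cite[Theorem 3.2]{Si20} to cone systems and adds a lower bound on the entropy. Theorem \ref{th:main} shows that strict cone systems exist precisely when chaos cannot be destroyed by arbitrarily weak modulation of the parameters.

Several of the ideas come from elsewhere. Volume growth on a dominating subspace is the volume hyperbolicity of Bonatti, D\'{\i}az and Pujals \cite{BoDi03}, and underlies the pseudohyperbolic attractors of Turaev and Shilnikov \cite{TuSh98}. Finite families of cones characterise uniform hyperbolicity and domination for products of matrices \cite{AvBo10,BoGo09}. The closest result to our converse is due to Bochi and Morris \cite[Theorem 3]{BoMo15}. For unrestricted products from a compact set of invertible matrices, they computed the least growth rate attainable under small perturbations in terms of an exterior power. Proposition \ref{pr:graph} is a counterpart for possibly singular matrices on a directed graph. Its first step uses the mixing of exponents from \cite{BoDi03,BoMo15}, and its second obtains the cones from a mean value inequality. Determinants (the case $k=N$) were used to bound Lyapunov exponents of piecewise-linear maps in \cite{Si19}. Attractors of the normal form containing both saddles and repellers were investigated in \cite{GlSi22}.

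We state the results in \S\ref{sec:results} and prove Theorem \ref{th:bound} in \S\ref{sec:bound}. In \S\ref{sec:graph} we build cones for matrices on a graph, and in \S\ref{sec:main} we use them to prove Theorem \ref{th:main}. The counterexamples occupy \S\ref{sec:counter}, and \S\ref{sec:conc} describes what is left open.

\section{Main definitions and results}
\label{sec:results}

\subsection{Maps, words, and trapping regions}

Let $\cF_N$ be the set of continuous maps on $\R^N$ of the form
\begin{equation}
f(x) = \begin{cases} A_L x + b, & x_1 \le 0, \\ A_R x + b, & x_1 \ge 0. \end{cases}
\label{eq:f}
\end{equation}
Continuity means that $A_L$ and $A_R$ agree outside their first columns, so we identify $\cF_N$ with $\R^{N^2+2N}$. The map is invertible exactly when $\det(A_L)\det(A_R) > 0$ \cite[Lemma 3.1]{Si20}. Write $\Sigma = \{ x \mid x_1 = 0 \}$.

A {\em trapping region} is a non-empty compact set $\Omega$ with $f(\Omega) \subset \Int(\Omega)$. Its {\em attracting set} is $\Lambda = \bigcap_{n \ge 0} f^n(\Omega)$, which satisfies $f(\Lambda) = \Lambda$.

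For a word $\cW = \cW_0 \cdots \cW_{n-1}$ in $L$ and $R$, write $|\cW| = n$ and $\Phi(\cW) = A_{\cW_{n-1}} \cdots A_{\cW_0}$. Let $\Gamma(x;n)$ be the set of words of length $n$ such that $f^t(x)_1 \le 0$ whenever $\cW_t = L$, and $f^t(x)_1 \ge 0$ whenever $\cW_t = R$. By \cite[\S 4.2]{Si20}, one-sided directional derivatives always exist and
\begin{equation}
\rD^+_v f^n(x) = \Phi(\cW) v, \qquad \text{for some } \cW \in \Gamma(x;n) \text{ depending on } v.
\label{eq:Dplus}
\end{equation}
We study the lower Lyapunov exponent
\[
\underline{\lambda}(x,v) = \liminf_{n \to \infty} \frac{1}{n} \ln \left\| \rD^+_v f^n(x) \right\|.
\]
Let $\ell_n(x)$ be the number of times $0 \le t < n$ for which $f^t(x) \in \Sigma$, so that $\Gamma(x;n)$ has $2^{\ell_n(x)}$ elements. For a point $x$ and a trapping region $\Omega$ put
\[
\nu(x) = \limsup_{n \to \infty} \frac{\ell_n(x)}{n}, \qquad
\nu(\Omega) = \inf_{p \ge 1} \max_{x \in \Omega} \frac{\ell_p(x)}{p}.
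\]
Then $\nu(x) \le \nu(\Omega)$ for all $x \in \Omega$.

\subsection{Cone systems}

Let $G_k$ be the compact manifold of $k$-dimensional subspaces of $\R^N$. For a matrix $M$ and $P \in G_k$, let $J(M,P)$ be the factor by which $M$ multiplies $k$-dimensional volumes in $P$. Let $J_k(M)$ be its maximum over $P$. This is the product of the $k$ largest singular values of $M$, and is also the norm of the exterior power $\wedge^k M$.

Given finite, possibly empty, sets of words $\bW_{ij}$, a {\em chain} from $i$ to $j$ is a concatenation of words from $\bW_{i_0 i_1}, \bW_{i_1 i_2}, \ldots, \bW_{i_{r-1} i_r}$, in that order, where $r \ge 1$, $i_0 = i$, and $i_r = j$.

\begin{definition}
A {\em cone system} of {\em degree} $k \in \{1,\ldots,N\}$ and {\em rate} $\lambda \in \R$ consists of non-empty sets $\Omega_i \subset \R^N$, non-empty sets $C_i \subset G_k$, and finite sets of words $\bW_{ij}$, for $1 \le i,j \le m$, with two properties.
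\begin{itemize}
\item[(R)] For each $i$ and $x \in \Omega_i$ there exist $j$ and $n \ge 1$ such that $f^n(x) \in \Omega_j$ and every word in $\Gamma(x;n)$ is a chain from $i$ to $j$.
\item[(E)] If $\cW \in \bW_{ij}$ and $P \in C_i$, then $J(\Phi(\cW),P) \ge \re^{k \lambda |\cW|}$ and $\Phi(\cW) P \in C_j$.
\end{itemize}
The system is {\em strict} if all $\Omega_i$ and $C_i$ are compact, and (R) and (E) hold with $\Int(\Omega_j)$ and $\Int(C_j)$ in place of $\Omega_j$ and $C_j$. It {\em covers} $x$ if $x \in \bigcup_i \Omega_i$, or if $f$ is invertible and the forward orbit of $x$ meets $\bigcup_i \Omega_i$. It covers a set if it covers each of its points.
\end{definition}

Property (E) passes from words to chains. When $m = k = 1$ and $\lambda > 0$, property (R) is the $\bW$-recurrence of \cite{Si20}, and (E) says that the union of the lines in $C_1$ is an invariant expanding cone. (The cone $\{0\}$ is always excluded.) Thus the last sentence of part (a) below contains \cite[Theorem 3.2]{Si20}.

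\begin{theorem}
Suppose $f \in \cF_N$ has a cone system of degree $k$ and rate $\lambda$.
\begin{enumerate}
\item[(a)] If the system covers $x$, then $\underline{\lambda}(x,v) \ge \lambda - \frac{1}{k} \nu(x) \ln 2$ for Lebesgue almost every $v$. If $k = 1$, then also $\underline{\lambda}(x,v) \ge \lambda$ for some $v$.
\item[(b)] If the system covers a trapping region $\Omega$, then
\begin{equation}
h_{\rm top}(f|_\Omega) \ge k \lambda - \nu(\Omega) \ln 2.
\label{eq:entropy}
\end{equation}
If the right-hand side is positive, there exists $r > 0$ such that every non-empty open set $U \subset \Omega$ has an image $f^n(U)$ of diameter greater than $r$.
\item[(c)] For $f$ outside a fixed null subset of $\cF_N$, no forward orbit visits $\Sigma$ more than $N$ times. For these maps $\nu(x) = \nu(\Omega) = 0$.
\end{enumerate}
\label{th:bound}
\end{theorem}

Some correction for visits to $\Sigma$ is to be expected when $k \ge 2$: the computations of \cite[\S 2.4]{Si19} exhibit an asymptotically stable fixed point on $\Sigma$ for a map whose two pieces both expand area.

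\subsection{A converse}

An {\em $\ee$-modulation} of $f$ is a sequence of maps
\[
g_t(x) = f(x) + E_t x + d_t, \qquad \| E_t \| < \ee, \quad \| d_t \| < \ee, \qquad t \ge 0.
\]
Each $g_t$ belongs to $\cF_N$. Write $g^n = g_{n-1} \circ \cdots \circ g_0$, and call an orbit {\em regular} if it avoids $\Sigma$. A {\em cycle} is a regular orbit for which, for some $p \ge 1$, we have $g^p(x) = x$ and $g_{t+p} = g_t$ for all $t$. Its {\em exponent} is $\frac{1}{p} \ln \rho(\rD g^p(x))$, where $\rho$ is the spectral radius. The cycle is {\em stable} if its exponent is negative. Define
\[
\lambda_\ee(\Omega) = \inf\, \liminf_{n \to \infty} \frac{1}{n} \ln \| \rD g^n(x) \|,
\]
where the infimum is over all $\ee$-modulations and all their regular orbits contained in $\Omega$.

\begin{theorem}
For every $N \ge 1$ and $f \in \cF_N$ the following are equivalent.
\begin{enumerate}
\item[(i)] Some trapping region is covered by a strict cone system of positive rate.
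\item[(ii)] Some trapping region $\Omega$ has $\lambda_\ee(\Omega) > 0$ for some $\ee > 0$.
\item[(iii)] For some trapping region $\Omega$ and $\ee > 0$, no $\ee$-modulation has a stable cycle in $\Omega$.
\end{enumerate}
When they hold,
\begin{equation}
\sup \{ \text{rates of strict cone systems covering a trapping region} \}
= \sup_{\Omega,\, \ee > 0} \lambda_\ee(\Omega).
\label{eq:optimal}
\end{equation}
If $\Lambda$ is an attracting set containing a dense forward orbit, all these statements remain true when only trapping regions with attracting set $\Lambda$ are allowed.
\label{th:main}
\end{theorem}

\begin{remark}
The modulations cannot be omitted. Let $f(x) = 1 + x/3$ for $x \le 0$ and $f(x) = 1 - 4x$ for $x \ge 0$. Then $[-3,1]$ is an attracting set. A vector pointing into this interval never follows the word $LL$, so has exponent at least $\frac{1}{2} \ln \frac{4}{3}$. But $0 \mapsto 1 \mapsto -3 \mapsto 0$, so $(LRL)^n \in \Gamma(0;3n)$, while $\Phi(LRL) = -\frac{4}{9}$. By Lemma \ref{le:growth}, no cone system of positive rate covers $0$.
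\end{remark}

\subsection{Failure of the converse for cones of vectors}

Say that $f$ has a {\em cone triple} if it has a trapping region $\Omega_{\rm trap}$ and a cone system with $m = k = 1$ and positive rate, such that every forward orbit in $\Omega_{\rm trap}$ meets $\Omega_1$. The objects $\Omega_{\rm trap}$, $\bW$, and $C$ of \cite[Theorem 3.2]{Si20} form a cone triple. They can fail to exist even when the conditions of Theorem \ref{th:main} hold.

\begin{theorem}
For every $N \ge 2$ there is a non-empty open set $\cU \subset \cF_N$, consisting of homeomorphisms if $N \ge 3$, with the following properties.
\begin{enumerate}
\item[(a)] Every $f \in \cU$ has a trapping region $\Omega$ covered by a strict cone system of degree two and positive rate. For every $x \in \Omega$ we have $\underline{\lambda}(x,v) > 0.08$ for almost every $v$.
\item[(b)] Almost every $f \in \cU$ has no cone triple, for any choice of trapping region.
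\item[(c)] No $f \in \cU$ has a strict cone system of degree one and positive rate.
\end{enumerate}
\label{th:counter}
\end{theorem}

\section{Lyapunov exponents and entropy from a cone system}
\label{sec:bound}

We first extend (E) from chains to all itineraries.

\begin{lemma}
Consider a cone system of degree $k$ and rate $\lambda$. There exists $c > 0$ such that
\begin{equation}
J(\Phi(\cW),P) \ge c\, \re^{k \lambda n}, \qquad \text{for all } x \in \Omega_i,\ P \in C_i,\ n \ge 1,\ \cW \in \Gamma(x;n).
\label{eq:growth}
\end{equation}
For every covered point $x$ there exists $c(x) > 0$ such that $J_k(\Phi(\cW)) \ge c(x) \re^{k \lambda n}$ for all $n \ge 1$ and $\cW \in \Gamma(x;n)$.
\label{le:growth}
\end{lemma}

\begin{proof}
Repeated use of (R) shows that $\cW$ is an initial part of a chain from $i$. So it can be completed to a chain by appending a bounded number of symbols. Property (E) applies to this chain, and the appended matrices multiply volumes by a bounded factor. This gives \eqref{eq:growth}. If a covered point lies outside $\bigcup_i \Omega_i$, then $A_L$ and $A_R$ are invertible, so the finitely many steps taken to reach this set only change the constant.
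\end{proof}

We also need a volume estimate. For $R, r > 0$ and $J_k(M) > 0$, the singular value decomposition of $M$ gives
\begin{equation}
{\rm vol} \{ v \in \R^N \mid \| v \| \le R,\ \| M v \| \le r \} \le \frac{(2R)^{N-k} (2r)^k}{J_k(M)}.
\label{eq:volume}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:bound}]~
\myStep{1}{Lyapunov exponents.}
Let $\chi < \lambda - \frac{1}{k} \nu(x) \ln 2$. By \eqref{eq:Dplus}, \eqref{eq:volume}, and Lemma \ref{le:growth}, the set of $v$ in the unit ball with $\| \rD^+_v f^n(x) \| \le \re^{\chi n}$ has volume at most
\[
2^N c(x)^{-1} \, 2^{\ell_n(x)} \re^{k (\chi - \lambda) n}.
\]
This is summable in $n$. By the Borel--Cantelli lemma and homogeneity, $\underline{\lambda}(x,v) \ge \chi$ for almost every $v$. Letting $\chi$ increase along a sequence gives the first claim in (a).

If $k = 1$ and $x \in \Omega_i$, apply \eqref{eq:growth} to a vector $v$ spanning a line in $C_i$. If instead $f$ is invertible and $f^t(x) \in \Omega_i$, note that $f^t(x+v) = f^t(x) + \rD^+_v f^t(x)$ for small $v$. Since $f^t$ is an open map, $v \mapsto \rD^+_v f^t(x)$ is onto. We may therefore choose $v$ so that its image spans a line in $C_i$.

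\myStep{2}{Entropy and sensitive dependence.}
We compare the number of itineraries with the number that can occur near one orbit, as in the multiplicity estimates of \cite{Bu97}. Let $U \subset \Omega$ be non-empty and open in $\R^N$. For some $c_0 > 0$ the set $U' = \{ x \in U \mid c(x) \ge c_0 \}$ has positive outer measure. If two points of $\Omega$ follow the same word $\cW$, their difference $v$ satisfies $\| v \|, \| \Phi(\cW) v \| \le {\rm diam}(\Omega)$. By \eqref{eq:volume}, the points of $U'$ following a given word of length $n$ have outer measure $O(\re^{-k \lambda n})$. Hence points of $U$ follow at least $c_1 \re^{k \lambda n}$ words of length $n$, for some $c_1 > 0$.

Fix $p$ and let $\ell = \max_{\Omega} \ell_p$. By compactness there exists $r > 0$, independent of $U$, such that an orbit in $\Omega$ comes within distance $r$ of $\Sigma$ at most $\ell$ times in any $p$ consecutive steps. So for $y \in \Omega$ the points of
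\[
\{ x \in \Omega \mid \| f^t(x) - f^t(y) \| \le r \text{ for } 0 \le t < n \}
\]
follow at most $2^{\ell \lceil n/p \rceil}$ words of length $n$. At least $c_1 \re^{k \lambda n} 2^{-\ell \lceil n/p \rceil}$ such sets are needed to cover $U$. Taking the infimum over $p$ of $\ell/p$ gives \eqref{eq:entropy}. If the right-hand side of \eqref{eq:entropy} is positive, choose $p$ with $k \lambda > \frac{\ell}{p} \ln 2$. Then for large $n$ one such set cannot cover $U$, which completes (b).

\myStep{3}{Visits to $\Sigma$.}
Fix times $0 \le t_0 < \cdots < t_N$ and a word of length $t_N$. Compose the affine pieces of $f$ according to this word. The first coordinates of the iterates at times $t_0, \ldots, t_N$ are $N+1$ affine functions of $x$. If they have a common zero, the determinant of their coefficients vanishes. This determinant is a polynomial on $\cF_N$. There are countably many such polynomials, so it is enough to show that none is identically zero.

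Let $b = e_1$ and $A_L = A_R = A$, where $A$ is the companion matrix with ones on the superdiagonal and first column chosen to give distinct eigenvalues $\mu_1, \ldots, \mu_N \in (0,1)$. The eigenvectors of $A$ and the fixed point of $f$ all have non-zero first components. So in suitable affine coordinates $s$ we have $f^t(x)_1 = a + \sum_i s_i \mu_i^t$ with $a \ne 0$. The determinant is then a non-zero multiple of a generalised Vandermonde determinant in the distinct positive numbers $1, \mu_1, \ldots, \mu_N$, and so is non-zero.
\end{proof}

\section{Cones for matrices on a directed graph}
\label{sec:graph}

Consider a finite, strongly connected, directed graph with at least one edge. Loops and multiple edges are allowed. Each edge $e$ carries a real $N \times N$ matrix $A_e$, which may be singular. The {\em exact product} along a path $e_1, \ldots, e_n$, with $n \ge 1$, is $A_{e_n} \cdots A_{e_1}$. A {\em $\delta$-product} along this path is a product $T = B_n \cdots B_1$ of invertible matrices with $\| B_t - A_{e_t} \| < \delta$. We regard the length as part of the data and write $|T| = n$. Exact products are limits of $\delta$-products, for any $\delta > 0$.

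\begin{proposition}
Let $\delta > 0$ and $\chi \in \R$. Suppose $\rho(T) \ge \re^{\chi |T|}$ for every $\delta$-product along a closed path. Then there exist $k$, $c > 0$, and a non-empty compact set $C_i \subset G_k$ for each vertex $i$, such that
\[
J(T,P) \ge c\, \re^{k \chi |T|} \quad \text{and} \quad T P \in \Int(C_j)
\]
for every exact product $T$ from $i$ to $j$ and every $P \in C_i$.
\label{pr:graph}
\end{proposition}

\begin{proof}
Fix a vertex $o$ and let $\cS$ be the semigroup of $\delta$-products from $o$ to $o$. For $M \in \cS$ with eigenvalues ordered so that $|\mu_1| \ge \cdots \ge |\mu_N|$, put
\[
\omega_0(M) = 0, \qquad \omega_j(M) = \ln |\mu_1 \cdots \mu_j| = \ln \rho(\wedge^j M).
\]
If $|\mu_j| > |\mu_{j+1}|$, or if $j = N$, let $E_j(M)$ be the invariant subspace belonging to the first $j$ eigenvalues and $F_j(M)$ the one belonging to the others. Call $j \ge 1$ {\em rigid} if there exists $M \in \cS$ for which these subspaces are defined and
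\begin{equation}
T E_j(M) \cap F_j(M) = \{ 0 \}, \qquad \text{for all } T \in \cS.
\label{eq:rigid}
\end{equation}
The index $N$ is rigid. Let $k$ be the least rigid index.

\myStep{1}{Every $M \in \cS$ satisfies $\omega_k(M) \ge k \chi |M|$.}
Call $a = (a_0, \ldots, a_k)$, with $a_0 = 0$, {\em attainable} if for every $\eta > 0$ some $M \in \cS$ satisfies
\begin{equation}
\omega_i(M) \le (a_i + \eta) |M|, \qquad 0 \le i \le k.
\label{eq:attain}
\end{equation}
Let $0 < j < k$. We claim that an attainable vector stays attainable when $a_j$ is replaced by $\frac{1}{2}(a_{j-1} + a_{j+1})$.

Take $M$ satisfying \eqref{eq:attain}, and abbreviate $\omega_i = \omega_i(M)$. If $|\mu_j| = |\mu_{j+1}|$, then $\omega_j = \frac{1}{2}(\omega_{j-1} + \omega_{j+1})$, so $M$ satisfies \eqref{eq:attain} for the new vector too. Otherwise let $\pi$ be the projection onto $E_j(M)$ along $F_j(M)$. Since $j$ is not rigid, there exists $T \in \cS$ for which $\pi T \pi$ has rank less than $j$. Thus $\wedge^j (\pi T \pi) = 0$. The matrix $\wedge^j M$ has a simple dominant eigenvalue $\pm \re^{\omega_j}$ with spectral projection $\wedge^j \pi$. Its other eigenvalues have modulus at most $\re^{\omega'}$, where $\omega' = \omega_{j-1} + \omega_{j+1} - \omega_j < \omega_j$. Therefore
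\[
\wedge^j M^n = \pm \re^{n \omega_j} \wedge^j \pi + R_n, \qquad \| R_n \| \le \re^{n \omega' + o(n)}.
\]
In $\wedge^j (M^n T M^n)$ the product of the two leading terms vanishes, so
\[
\omega_j(M^n T M^n) \le n (\omega_{j-1} + \omega_{j+1}) + o(n).
\]
For every $i$, Gelfand's formula gives $\omega_i(M^n T M^n) \le 2 n \omega_i + o(n)$. Since $M^n T M^n$ has length $2n|M| + |T|$, for large $n$ it satisfies \eqref{eq:attain} for the new vector with $2 \eta$ in place of $\eta$. This proves the claim.

Now perform the replacements for $j = 1, \ldots, k-1$ in turn, and repeat. Each round multiplies $\max_j |a_j - j a_k / k|$ by at most $1 - 2^{1-k}$, so $a_1 \to a_k / k$. By hypothesis every attainable vector has $a_1 \ge \chi$. Hence every attainable vector has $a_k \ge k \chi$. Apply this to $a_i = \omega_i(M)/|M|$.

For each vertex, fix one $\delta$-product leading to it from $o$ and one leading back. These complete any $\delta$-product to an element of $\cS$. Since $J_k$ is submultiplicative and $J_k(M) \ge \re^{\omega_k(M)}$, there exists $c_1 > 0$ with
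\begin{equation}
J_k(T) \ge c_1 \re^{k \chi |T|}, \qquad \text{for every $\delta$-product } T.
\label{eq:Jk}
\end{equation}

\myStep{2}{The cones and their expansion.}
Let $E = E_k(M)$ and $F = F_k(M)$ satisfy \eqref{eq:rigid}. Define
\[
U_i = \{ T_1 E \mid T_1 \text{ is a $\tfrac{\delta}{2}$-product from $o$ to $i$} \},
\]
and let $C_i$ be the closure of $U_i$ in $G_k$. Let $\cQ$ be a closed cube centred at $I$ in the space of $N \times N$ matrices, with sides parallel to the axes. Take it so small that every $Q \in \cQ$ is invertible and $\| QB - B \| < \delta/4$ whenever $B$ is within $\delta$ of some $A_e$.

Let $P = T_1 E \in U_i$, let $T$ be a $\frac{\delta}{2}$-product from $i$ to $j$, and let $T_2$ be a $\delta$-product from $j$ to $o$. Let $X$ and $Y$ be $N \times k$ matrices whose columns are orthonormal bases of $P$ and $(T_2^{-1} F)^\perp$ respectively. Consider
\[
\varphi(Q,Q') = \det \left( Y^{\sf T} Q' T Q X \right).
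\]
For $Q, Q' \in \cQ$ we have $T_2 Q' T Q T_1 \in \cS$, because $Q$ and $Q'$ can be absorbed into the leftmost factors of $T_1$ and $T$. By \eqref{eq:rigid}, $\varphi$ has no zero on $\cQ \times \cQ$, so it has constant sign there.

Changing one entry of $Q$ or $Q'$ changes the matrix inside the determinant by a multiple of a fixed matrix of rank at most one. So $\varphi$ is affine in each of its $2N^2$ variables separately. Its mean over $\cQ \times \cQ$ is therefore its value at the centre, and the mean of $|\varphi|$ is
\[
|\varphi(I,I)| \le J(T,P).
\]
Functions that are affine in each variable form a finite-dimensional space, on which the mean of the modulus over $\cQ \times \cQ$ is a norm. Hence there is a constant $K$, depending only on $\cQ$, such that $|\varphi(Q,Q')| \le K J(T,P)$ for all {\em orthogonal} $Q$ and $Q'$. Choose these so that the columns of $QX$ and $Q'^{\sf T} Y$ are the first $k$ right and left singular vectors of $T$. Then $|\varphi(Q,Q')| = J_k(T)$, and \eqref{eq:Jk} gives
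\[
J(T,P) \ge \frac{c_1}{K} \re^{k \chi |T|}.
\]
By continuity this holds for exact products $T$ and all $P \in C_i$.

\myStep{3}{Strict invariance.}
Let $T$ be an exact product from $i$ to $j$ and let $P \in C_i$. By Step 2, $T$ is injective on $P$. Choose $\frac{\delta}{4}$-products $T^{(s)} \to T$ along the same path, and $P^{(s)} \in U_i$ with $P^{(s)} \to P$. For $Q \in \cQ$ we have $Q T^{(s)} P^{(s)} \in U_j$, so $QTP \in C_j$. The subspaces $QTP$, with $Q \in \cQ$, fill a neighbourhood of $TP$ in $G_k$.
\end{proof}

\section{The construction of a cone system}
\label{sec:main}

We apply Proposition \ref{pr:graph} to the transition graph of a fine cover of the trapping region, known as a symbolic image \cite{Os07}. The point is that every perturbed product along a closed path occurs as the derivative of a cycle.

\begin{proposition}
Let $\Omega$ be a trapping region, $\ee > 0$, and $\chi \in \R$. Suppose every cycle in $\Omega$ of every $\ee$-modulation has exponent at least $\chi$. Then some trapping region $\Omega' \subset \Omega$ is covered by a strict cone system of rate greater than $\chi$.
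\label{pr:necessary}
\end{proposition}

\begin{proof}~
\myStep{1}{The graph.}
Cover $f(\Omega)$ by the interiors of finitely many closed balls $\Omega_i \subset \Int(\Omega)$ of diameter less than $\ee/4$. For $S \in \{L,R\}$, draw an edge $e$ from $i$ to $j$ with label $S$ if some $x \in \Omega_i$ has $S \in \Gamma(x;1)$ and $f(x) \in \Omega_j$. Put $A_e = A_S$.

Every vertex has an outgoing edge. So there is a strongly connected component that contains an edge and that no edge leaves. Discard all other vertices, and let $\Omega'$ be the union of the remaining balls. If $x \in \Omega'$, then $f(x)$ lies in the interior of some ball, and this ball has not been discarded. Thus $\Omega'$ is a trapping region.

\myStep{2}{Closed paths give cycles.}
For each edge $e$ from $i$ to $j$, move the point $x$ above slightly to obtain $x_e \in \Omega \setminus \Sigma$ on the side given by the label. Do this so that $x_e$ is within $\ee/8$ of $\Omega_i$ and $f(x_e)$ is within $\ee/8$ of $\Omega_j$. Then $\| f(x_e) - x_{e'} \| < \ee/2$ whenever $e'$ follows $e$. Let $\delta = \ee / (2 + 2 \max_\Omega \| x \|)$. Given a $\delta$-product $T = B_{p-1} \cdots B_0$ along a closed path $e_0, \ldots, e_{p-1}$, set
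\[
E_t = B_t - A_{e_t}, \qquad d_t = x_{e_{t+1}} - f(x_{e_t}) - E_t x_{e_t},
\]
with indices modulo $p$. This is an $\ee$-modulation, and the points $x_{e_t}$ form a cycle with derivative $T$. Hence $\rho(T) \ge \re^{\chi |T|}$.

If $s > 0$ is small, multiplying every factor of a $\frac{\delta}{2}$-product by $\re^{-s}$ gives a $\delta$-product. So $\rho(T) \ge \re^{(\chi + s)|T|}$ for every $\frac{\delta}{2}$-product along a closed path.

\myStep{3}{The words.}
Apply Proposition \ref{pr:graph} with $\delta/2$ and $\chi + s$ to obtain $k$, $c$, and $C_i$. Choose $n$ with $c\, \re^{k s n/2} \ge 1$, and let $\bW_{ij}$ be the set of labels of paths of length $n$ from $i$ to $j$. Then (E) holds strictly with rate $\chi + s/2$. Given $x \in \Omega_i$, choose vertices $i_1, \ldots, i_n$ with $f^t(x) \in \Int(\Omega_{i_t})$. Every word in $\Gamma(x;n)$ labels a path through $i, i_1, \ldots, i_n$. So (R) also holds strictly.
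\end{proof}

\begin{lemma}
Suppose $f$ has a strict cone system of rate $\lambda$, and let $\lambda' < \lambda$. The same sets form a strict cone system of rate $\lambda'$ for all maps near $f$ in $\cF_N$. If the system covers a trapping region $\Omega$, then $\lambda_\ee(\Omega) \ge \lambda'$ for small $\ee > 0$.
\label{le:open}
\end{lemma}

\begin{proof}
Consider compositions of maps that are close to $f$ and may differ from step to step. There are finitely many words and the $C_i$ are compact, so (E) holds strictly with rate $\lambda'$ for the perturbed products. Now let $x \in \Omega_i$, with $n$ and $j$ as in (R). A perturbed orbit that starts close enough to $x$ can only follow words in $\Gamma(x;n)$, and it reaches $\Int(\Omega_j)$ after $n$ steps. By compactness, one bound on the size of the perturbation works for all $i$ and $x$. So (R) persists too.

If $\Omega$ is covered but not contained in $\bigcup_i \Omega_i$, then $f$ is invertible and each point of $\Omega$ has an iterate in some $\Int(\Omega_j)$. By compactness again, perturbed orbits from $\Omega$ reach $\bigcup_i \Omega_i$, and the perturbed matrices are invertible. In either case the proof of Lemma \ref{le:growth} applies to regular orbits of small modulations. It gives $\| \rD g^n(x) \|^k \ge J_k(\rD g^n(x)) \ge c\, \re^{k \lambda' n}$ with $c > 0$ independent of $n$.
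\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:open} shows that (i) implies (ii), and gives $\le$ in \eqref{eq:optimal}. By Gelfand's formula, each cycle in $\Omega$ of an $\ee$-modulation has exponent at least $\lambda_\ee(\Omega)$. So (ii) implies (iii), and Proposition \ref{pr:necessary} gives $\ge$ in \eqref{eq:optimal}. With $\chi = 0$ the same proposition shows that (iii) implies (i).

For the last claim, let $\Omega$ have attracting set $\Lambda$, and let the forward orbit of $x \in \Lambda$ be dense in $\Lambda$. It suffices to show that every trapping region $\Omega' \subset \Omega$ has attracting set $\Lambda$. The attracting set of $\Omega'$ is a non-empty subset of $\Lambda \cap \Int(\Omega')$, so $f^t(x) \in \Omega'$ for some $t$. The forward orbit of $f^t(x)$ stays in $\Omega'$ and is dense in $f^t(\Lambda) = \Lambda$. Hence $\Lambda \subset \Omega'$, and the claim follows from $f(\Lambda) = \Lambda$.
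\end{proof}

\section{Chaotic attractors with no invariant expanding cone}
\label{sec:counter}

For $(\sigma,\mu,\gamma)$ near $(2,1,1)$, put $\alpha = \sigma - \mu$ and $\beta = \sigma \mu$. Define affine maps of $\R^2$ by
\[
F_L(u) = \big( u_2,\ \alpha u_2 + \beta u_1 - 1 \big), \qquad
F_R(u) = \big( u_2,\ \gamma (1 - \alpha u_2 - \beta u_1) \big).
\]
Let $F(u)$ be whichever of these has non-negative second component. In the coordinates
\begin{equation}
x = (1 - \alpha u_2 - \beta u_1,\ -\beta u_2),
\label{eq:coords}
\end{equation}
$F$ is the border-collision normal form, that is, \eqref{eq:f} with
\begin{equation}
A_S = \begin{bmatrix} \tau_S & 1 \\ -\delta_S & 0 \end{bmatrix}, \quad
b = \begin{bmatrix} 1 \\ 0 \end{bmatrix}, \quad
(\tau_L,\delta_L,\tau_R,\delta_R) = (\alpha, -\beta, -\gamma \alpha, \gamma \beta).
\label{eq:bcnf}
\end{equation}
At $(\sigma,\mu,\gamma) = (2,1,1)$ we obtain
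\[
F_0(u) = \big( u_2,\ |1 - u_2 - 2 u_1| \big),
\]
which maps the triangle $\Delta = \{ u_1, u_2 \ge 0,\ u_1 + u_2 \le 1 \}$ into itself. The point $z_0 = (\frac14,\frac14)$ is a regular fixed point of its right piece, with eigenvalues $\frac12(-1 \pm {\rm i} \sqrt{7})$. It is an unstable focus, and it persists under perturbation. Also put $q_0 = (\frac{5}{16},\frac18)$.

We first create a saddle near $q_0$. We then show that no trapping region can avoid either the saddle or the focus.

\subsection{A saddle-type periodic solution}

\begin{lemma}
There are parameters arbitrarily close to $(2,1,1)$ for which $F$ has a trapping region and a regular periodic saddle with a point arbitrarily close to $q_0$.
\label{le:saddle}
\end{lemma}

\begin{proof}~
\myStep{1}{A fixed point of $F_L^n \circ F_R^5$.}
The affine coordinates
\[
\xi(u) = \frac{1}{\sigma - 1} - u_2 - \mu u_1, \qquad \zeta(u) = u_2 - \sigma u_1 + \frac{1}{1+\mu}
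\]
satisfy $\xi \circ F_L = \sigma \xi$ and $\zeta \circ F_L = -\mu \zeta$. For $\eta \ge 0$ let
\[
q = F_R^{-4}(\eta,\eta), \qquad q' = F_L^n (F_R(\eta,\eta)).
\]
We want $q = q'$. Suppose for the moment that $\mu = 1$, $\gamma = 1/(\sigma-1)$, and $\eta = 0$. With $t = 1/\sigma$ we have $F_R^{-1}(u) = (t - (1-t)(u_1+u_2),\, u_1)$. The successive preimages of the origin are $(t,0)$, $(t^2,t)$, $(t^3,t^2)$, and
\begin{equation}
q = (t - t^2 + t^4,\ t^3), \qquad \text{so} \qquad \zeta(q) = \frac{1}{\sigma} - \frac12.
\label{eq:q}
\end{equation}
If also $\sigma = 2$, then $q = q_0$ and $\xi(q) = \frac{9}{16}$.

Now choose, in this order, $\kappa > 0$ small, $\mu < 1$ close to $1$, $n$ large, and $\eta > 0$ small. On the rectangle $|\sigma - 2| \le \kappa$, $\frac14 \le \theta \le \frac34$, set
\begin{equation}
\gamma = \frac{1}{\sigma - 1} - \theta \sigma^{-n}.
\label{eq:gamma}
\end{equation}
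With $\eta = 0$ we would have $F_R(0,0) = (0,\gamma)$, and hence $\xi(q') = \theta$ and $\zeta(q') = O(\mu^n)$. So with our choices, $\xi(q') - \xi(q)$ is negative on the side $\theta = \frac14$ and positive on the side $\theta = \frac34$. By \eqref{eq:q}, $\zeta(q') - \zeta(q)$ is negative on the side $\sigma = 2 - \kappa$ and positive on the side $\sigma = 2 + \kappa$. Two continuous functions with these signs have a common zero in the rectangle, by the Poincar\'e--Miranda theorem. There $q' = q$.

\myStep{2}{The point $q$ is periodic for $F$.}
It is enough to check that each application of $F_R$ or $F_L$ produces a positive second component. This also shows that the orbit is regular. For the five applications of $F_R$, the second components are close to $\frac14$, close to $\frac12$, equal to $\eta$ twice, and close to $1$.

For the others, write $F_L^j(F_R(\eta,\eta)) = (y_j,y_{j+1})$ for $0 \le j \le n$. Both $\xi$ and $\zeta$ are positive at $F_R(\eta,\eta)$, and $(\sigma + \mu) u_1 + \xi(u) + \zeta(u)$ is constant. Therefore
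\[
y_j = y^* - c_1 \sigma^j - c_2 (-\mu)^j,
\]
where $y^*$ does not depend on $j$, $c_1, c_2 > 0$, and $c_2$ is bounded independently of $n$. So $y_j$ is at least $y^* - c_1 \sigma^j - c_2 \mu^j$, which is a concave function of $j$. This function equals $\eta > 0$ at $j = 0$. At $j = n+1$ it is within $2 c_2 \mu^{n+1}$ of the second component of $q$, so is positive. Thus $y_j > 0$ for $0 \le j \le n+1$.

\myStep{3}{The orbit is a saddle.}
The matrix $M = (\rD F_L)^n (\rD F_R)^5$ has determinant $O(\sigma^n \mu^n)$ and trace $c\, \sigma^n + O(\mu^n)$, where
\[
c = \frac{1}{\sigma + \mu} \begin{bmatrix} \mu & 1 \end{bmatrix} (\rD F_R)^5 \begin{bmatrix} 1 \\ \sigma \end{bmatrix}.
\]
At the parameters $(2,1,1)$, the matrix $\rD F_R$ acts by
\[
(1,2) \mapsto (2,-4) \mapsto (-4,0) \mapsto (0,8) \mapsto (8,-8) \mapsto (-8,-8).
\]
So $c$ is close to $-\frac{16}{3}$. For large $n$ we have $|{\rm trace}(M)| > 1 + |\det(M)|$. Hence $M$ has one eigenvalue strictly inside the unit circle and one strictly outside.

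\myStep{4}{A trapping region.}
By \eqref{eq:gamma} we can choose $w_0$ with $\gamma < w_0 < 1/(\sigma-1)$, and for large $n$ we have $\gamma \alpha > \mu$. The function $w(u) = u_2 + \mu u_1$ satisfies
\[
w(F(u)) = \max \big\{ \sigma w(u) - 1,\ \gamma - (\gamma \alpha - \mu) u_2 - \gamma \beta u_1 \big\}.
\]
Also $F(u)_1 = u_2$ and $F(u)_2 \ge 0$. So for small $r > 0$ the triangle $\{ u_1 \ge -2r,\ u_2 \ge -r,\ w(u) \le w_0 \}$ maps into its interior.
\end{proof}

\subsection{Forward invariant sets with non-empty interior}

Extend $F$ to $\R^2 \times \R^{N-2}$ by $\hat{F}(u,y) = (F(u),0)$. In the next lemma, neighbourhoods are taken among all continuous maps with two affine pieces, and the switching hyperplane is allowed to move.

\begin{lemma}
There exist $r > 0$ and an open neighbourhood $\cV$ of $\hat{F}_0$ with the following property. Let $f \in \cV$, and let $K$ be a compact set with non-empty interior and $f(K) \subset K$. For all large $t$, the set $f^t(K)$ lies in the ball of radius $2$ about the origin, and it contains the graph of an affine function $\R^2 \to \R^{N-2}$ over the discs of radius $r$ about $q_0$ and $z_0$.
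\label{le:cover}
\end{lemma}

\begin{proof}~
\myStep{1}{Bounded orbits are close to $\Delta \times \{0\}$.}
On a two-sided orbit of $\hat{F}_0$ we have $y = 0$ and $u_1, u_2 \ge 0$. The quantity $w = u_1 + u_2$ satisfies $w \circ F_0 \ge 2w - 1$. So a bounded two-sided orbit has $w \le 1$ and lies in $\Delta \times \{0\}$. For the homogeneous map $(u,y) \mapsto ((u_2, |u_2 + 2u_1|),0)$, the quantity $w$ doubles along two-sided orbits, so the only bounded one is zero.

Suppose $f_j \to \hat{F}_0$ and $f_j$ has a bounded two-sided orbit with supremum norm $R_j$. If $R_j \to \infty$, divide the orbit by $R_j$ and shift time so that the norm at time zero is at least $\frac12$. A subsequence then converges to a non-zero bounded orbit of the homogeneous map, which is impossible. So the $R_j$ are bounded, and all limits of these orbits lie in $\Delta \times \{0\}$.

Every point of $\bigcap_t f^t(K)$ lies on a bounded two-sided orbit. Hence, for any $\eta > 0$, we can shrink $\cV$ so that for each $f$ and $K$ the set $f^t(K)$ lies within $\eta$ of $\Delta \times \{0\}$ for all large $t$.

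\myStep{2}{Three words.}
In units of $\frac{1}{32}$, the map $F_0$ has the orbit
\[
(9,2) \mapsto (2,12) \mapsto (12,16) \mapsto (16,8) \mapsto (8,8) = z_0.
\]
The triangle with vertices $(9,2)$, $(2,12)$, and $(16,8)$ contains $z_0$ and $q_0 = (10,4)$ in its interior. So there exists $r > 0$ such that any convex set that comes within $r$ of all three vertices contains the discs of radius $r$ about $q_0$ and $z_0$.

The itinerary of each vertex ends in $RRR\cdots$, and $F_R^{-j}(\Delta)$ shrinks to $z_0$ as $j \to \infty$. So we can fix $p$ such that any point of $\Delta$ that follows the first $p$ symbols of a vertex lies within $r/2$ of it. By compactness, if $\eta$ and $\cV$ are small enough, any point within $\eta$ of $\Delta \times \{0\}$ that follows these symbols under $f \in \cV$ has its $u$-component within $r$ of the vertex.

\myStep{3}{Growth of area.}
Fix $0 < \vartheta < 2$ with $\vartheta^p > 2^p - 1$. Both matrices of $\hat{F}_0$ double areas in the plane $y = 0$, and map all nearby planes onto it. So there is a compact neighbourhood $C \subset G_2$ of this plane such that, for $\cV$ small, both matrices of $f$ map $C$ into itself and multiply areas in its planes by at least $\vartheta$.

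Call a compact convex set a {\em plate} if it lies in a translate of a plane in $C$ and has positive area. The set $K$ contains a plate. A plate $D$ is the union of the $2^p$ convex sets $D_\cW = \{ x \in D \mid \cW \in \Gamma(x;p) \}$, and those of positive area are mapped to plates by $f^p$. So every $f^t(K)$ contains a plate.

If some $D_\cW$ is empty, then $f^p(D)$ contains a plate whose area is at least $\vartheta^p/(2^p - 1) > 1$ times that of $D$. Plates in $K$ have bounded area, so this cannot be repeated indefinitely. Hence every $f^t(K)$ contains a plate $D$ for which all $D_\cW$ are non-empty. For large $t$, Steps 1 and 2 show that the projection of $D$ to $\R^2$ contains both discs.
\end{proof}

\subsection{Proof of Theorem \ref{th:counter}}

\begin{proof}
Choose $F$ from Lemma \ref{le:saddle} so that $\hat{F} \in \cV$ and $\beta, \gamma \beta > 1.9$. We also require the point $q$ of the saddle and the focus to be within $r/2$ of $q_0$ and $z_0$ respectively. Use the fixed coordinate change \eqref{eq:coords} to regard $\hat{F}$ as a member of $\cF_N$. Let $\cU_0$ be a sufficiently small open ball about it.

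\myStep{1}{Positive Lyapunov exponents.}
Let $\Omega$ be the product of the trapping region of $F$ with the closed unit ball in $\R^{N-2}$. This is a trapping region for every $f \in \cU_0$. Take $m = 1$, $\Omega_1 = \Omega$, $\bW_{11} = \{ L, R \}$, and let $C_1 \subset G_2$ be a small compact neighbourhood of the plane $y = 0$. This is a strict cone system of degree two and rate $\frac12 \ln 1.9$.

For \eqref{eq:bcnf}, if two consecutive points of an orbit lie on $\Sigma$, then the second is the origin and the next has first coordinate $1$. By compactness, $\ell_3 \le 2$ on $\Omega$ for all $f \in \cU_0$, so $\nu(\Omega) \le \frac23$. Theorem \ref{th:bound} now gives (a), because $\frac12 \ln 1.9 - \frac13 \ln 2 > 0.08$.

\myStep{2}{Every set $K$ as in Lemma \ref{le:cover} contains the saddle and the focus.}
Let $z$ be the continuation to $f \in \cU_0$ of either $q$ or the focus, and let $p$ be its period. The map $f^p$ is affine on a ball about $z$ whose radius does not depend on $f$. Its derivative there has an invariant subspace $E^{ss}$ close to $\{0\} \times \R^{N-2}$, on which its norm is less than $\frac12$.

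For large $t$ the set $f^{t-1}(K)$ lies in a fixed ball. So the $y$-components of points of $f^t(K)$ are as small as we please if $\cU_0$ is small, independently of $K$. The graph given by Lemma \ref{le:cover} therefore meets $z + E^{ss}$ inside the ball on which $f^p$ is affine. The intersection point belongs to $K$ and converges to $z$ under $f^p$. Thus $K$ contains the orbit of $z$.

\myStep{3}{Two incompatible requirements.}
For $f \in \cU_0$, the matrix $A_R$ has a complex pair of eigenvalues outside the unit circle, with arguments $\pm \phi$ and invariant plane $E$. Its other eigenvalues lie inside the unit circle. The angle $\phi$ is a non-constant analytic function on $\cU_0$, so $\phi/\pi$ is irrational for almost every $f$. Fix such an $f$. Say that a matrix $M$ {\em respects} a non-empty closed set $C \subset G_1$ if $J(M,P) \ge 1$ and $MP \in C$ for all $P \in C$.
\begin{itemize}
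\item[(F)] If a positive power of $A_R$ respects $C$, then $C$ contains every line in $E$. Indeed, the iterates of a vector spanning a line of $C$ do not tend to zero. So the vector has a non-zero component in $E$, and its iterates accumulate on every direction in $E$.
\item[(S)] If a positive power of the derivative around the saddle orbit, based at any of its points, respects $C$, then $C$ does not contain all the lines of any plane. Indeed, $C$ contains no line in the stable subspace, and this subspace has dimension $N-1$.
\end{itemize}

Now suppose that a regular periodic orbit meets a set $\Omega_i$ of a cone system of degree one and positive rate. Apply (R) repeatedly. There are finitely many pairs consisting of a point of the orbit and an index, so some pair recurs. Hence there is an index $j$, reached from $i$ by a chain, such that a power of the derivative around the orbit respects the closure of $C_j$.

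\myStep{4}{Conclusion.}
Suppose $f$ as in Step 3 has a cone triple. By Step 2 both periodic orbits lie in $\Omega_{\rm trap}$, so both meet $\Omega_1$. Then (F) and (S) both apply to the closure of $C_1$. This contradiction proves (b).

Suppose some $f \in \cU_0$ has a strict cone system of degree one and positive rate. By Lemma \ref{le:open} we may assume $\phi/\pi$ is irrational. Let $K_i$ be the union of the forward orbits of all $\Omega_j$ for which there is a chain from $i$ to $j$. By strictness the times $n$ in (R) can be bounded, so $K_i$ is compact. It is also forward invariant with non-empty interior, so it contains both periodic orbits. By Step 3 and (F), some $C_i$ contains all the lines of a plane. By (E), so does every $C_j$ reached from this $i$ by a chain. But the saddle lies in $K_i$, so (S) applies to one of these $C_j$. This contradiction proves (c).

For $N = 2$ take $\cU = \cU_0$. For $N \ge 3$ let $\cU$ be the open set of invertible maps in $\cU_0$. To see that it is non-empty, let $A_S$ have first column $(\tau_S, -\delta_S, 0, \ldots, 0, \ee)^{\sf T}$, superdiagonal $(1, \ee, \ldots, \ee)$, and zeros elsewhere, and let $b = e_1$. For small $\ee > 0$ this map lies in $\cU_0$, and $\det(A_L) = \det(A_R) = (-1)^{N+1} \ee^{N-1}$.
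\end{proof}

\section{Discussion}
\label{sec:conc}

For an attracting set of \eqref{eq:f} with a dense orbit, Theorem \ref{th:main} leaves exactly two possibilities. Either a strict cone system of positive rate certifies it, or arbitrarily weak periodic modulation creates a stable cycle in each of its trapping regions. Theorem \ref{th:counter} shows that cones of vectors are not enough for such a dichotomy. For homeomorphisms of the plane, however, the degree must be one, because an injective map cannot expand area throughout a trapping region.

Some questions are not settled here. Our converse assumes robustness to parameters that vary in time, which is more than the robustness to constant changes considered in \cite{BaYo98}. We do not know whether, in every dimension, maps with strict cone systems of positive rate are dense among those that are robustly chaotic in the weaker sense. We also do not know when a single cone of subspaces, $m = 1$, is enough. Finally, we have not estimated the lengths of the words in Proposition \ref{pr:necessary}, so turning it into a procedure as practical as the algorithm of \cite{Si20} would need further work.

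{\footnotesize
\begin{thebibliography}{99}

\bibitem{AvBo10} A.~Avila, J.~Bochi, and J.-C.~Yoccoz.
Uniformly hyperbolic finite-valued ${\rm SL}(2,\R)$-cocycles.
{\em Comment. Math. Helv.}, 85:813--884, 2010.

\bibitem{BaYo98} S.~Banerjee, J.A.~Yorke, and C.~Grebogi.
Robust chaos.
{\em Phys. Rev. Lett.}, 80:3049--3052, 1998.

\bibitem{BoGo09} J.~Bochi and N.~Gourmelon.
Some characterizations of domination.
{\em Math. Z.}, 263:221--231, 2009.

\bibitem{BoMo15} J.~Bochi and I.D.~Morris.
Continuity properties of the lower spectral radius.
{\em Proc. London Math. Soc.}, 110:477--509, 2015. arXiv:1309.0319.

\bibitem{BoDi03} C.~Bonatti, L.J.~D\'{\i}az, and E.R.~Pujals.
A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources.
{\em Ann. Math.}, 158:355--418, 2003.

\bibitem{Bu97} J.~Buzzi.
Intrinsic ergodicity of affine maps in $[0,1]^d$.
{\em Monatsh. Math.}, 124:97--118, 1997.

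\bibitem{GhMc23} I.~Ghosh, R.I.~McLachlan, and D.J.W.~Simpson.
Robust chaos in orientation-reversing and non-invertible two-dimensional piecewise-linear maps.
arXiv:2307.05144, 2023.

\bibitem{GhSi21} I.~Ghosh and D.J.W.~Simpson.
Robust Devaney chaos in the two-dimensional border-collision normal form.
arXiv:2111.12893, 2021.

\bibitem{GhSi24} I.~Ghosh and D.J.W.~Simpson.
Robust chaos in $\R^n$.
arXiv:2410.22563, 2024.

\bibitem{GlSi19} P.A.~Glendinning and D.J.W.~Simpson.
Constructing robust chaos: invariant manifolds and expanding cones.
arXiv:1906.11969, 2019.

\bibitem{GlSi21} P.A.~Glendinning and D.J.W.~Simpson.
Chaos in the border-collision normal form: A computer-assisted proof using induced maps and invariant expanding cones.
arXiv:2108.05999, 2021.

\bibitem{GlSi22} P.A.~Glendinning and D.J.W.~Simpson.
Unstable dimension variability, heterodimensional cycles, and blenders in the border-collision normal form.
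arXiv:2211.05917, 2022.

\bibitem{Mi80} M.~Misiurewicz.
Strange attractors for the Lozi mappings.
{\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

\bibitem{Os07} G.~Osipenko.
{\em Dynamical Systems, Graphs, and Algorithms.}
Lecture Notes in Mathematics 1889. Springer, 2007.

\bibitem{Si19} D.J.W.~Simpson.
Chaotic attractors from border-collision bifurcations: stable border fixed points and determinant-based Lyapunov exponent bounds.
arXiv:1911.04578, 2019.

\bibitem{Si20} D.J.W.~Simpson.
Detecting invariant expanding cones for generating word sets to identify chaos in piecewise-linear maps.
arXiv:2010.08241, 2020.

\bibitem{SiGl21} D.J.W.~Simpson and P.A.~Glendinning.
Inclusion of higher-order terms in the border-collision normal form: persistence of chaos and applications to power converters.
arXiv:2111.12222, 2021.

\bibitem{TuSh98} D.V.~Turaev and L.P.~Shilnikov.
An example of a wild strange attractor.
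{\em Sb. Math.}, 189:291--314, 1998.

\end{thebibliography}
}

\end{document}
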